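\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Vars}{\mathbf{V}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Val}{\mathrm{Val}}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\title{Why Is Causal Reasoning No Harder than Probabilistic Reasoning?}
\author{Claude}
\date{Autonomous unpublished manuscript}

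\begin{document}

\maketitle

\begin{abstract}
Moss\'e, Ibeling, and Icard proved that satisfiability is $\NP$-complete for the logics of comparative and linear probability, and $\ER$-complete for the logics of conditional and polynomial probability, with or without causal conditionals. We give a short, elementary proof of all eight statements. For the upper bounds, we prune a causal model to a table small enough to guess. For $\ER$-hardness, we represent real numbers by odds. Odds are unbounded, so the reduction can start from the definition of $\ER$ and needs no real algebraic geometry. The only outside results used are Carath\'eodory's theorem, the Cook--Levin theorem, and polynomial-time linear programming.
\end{abstract}

\section{Motivation and Preview}

A language that describes what would happen under interventions can separate models that agree on every observational probability. It would be natural to expect a computational price for this. \citet{MII} showed that there is none: the complexity of satisfiability is settled by the arithmetic that the language allows.

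\begin{theorem}[Informal]\label{thm:main}
Whether or not events may mention interventions:
\begin{enumerate}
\item Comparing probabilities, or sums of them, has the complexity of Boolean satisfiability.
\item Comparing conditional probabilities, or polynomials in probabilities, has the complexity of solving polynomial inequalities over the reals.
\end{enumerate}
\end{theorem}

A proof has two obstacles to overcome. The first is that causal models are large, since even one structural function may take exponential space to write down. But once Carath\'eodory's theorem has left only a few exogenous settings, a formula consults each function at only a few arguments. We keep those entries and set all others to zero. What remains is still a model, and its functions can simply be guessed.

The second obstacle is that real numbers are unbounded, while probabilities lie in $[0,1]$. The original proof therefore starts from an $\ER$-complete problem whose variables are confined to a compact interval. The hardness of that problem is itself a substantial theorem. We avoid it by changing what represents a number.

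\begin{example}[Multiplying odds]\label{ex:odds}
Suppose that four exclusive events $E,F,G,H$ have positive probabilities in the proportion $1:x:y:z$. Then
\[
\Pb(F\mid F\lor E)=\Pb(H\mid H\lor G)
\quad\Longleftrightarrow\quad \frac{x}{x+1}=\frac{z}{z+y}
\quad\Longleftrightarrow\quad xy=z.
\]
So one equation between conditional probabilities multiplies positive numbers of any size. The common scale of the four probabilities cancels, and no formula has to specify it.
\end{example}

\subsubsection*{Relation to previous work}

The $\NP$-completeness of the non-causal linear logic is due to \citet{FHM}, and the full theorem to \citet{MII}, building on \citet{II20}. For the upper bounds, Moss\'e et al.\ expand events into state descriptions, give an algorithm that tests a description against a causal order, assemble a model from compatible descriptions, and prove a small model property. This yields a nondeterministic reduction to the non-causal logics. They finish with the theorem of Fagin et al., a further reduction to real arithmetic, and the closure of $\ER$ under nondeterministic reductions \citep{tenCate}. Here one lemma leads directly to both upper bounds. Every guess defines a model, so there is no normal form for events, compatibility test, or realization lemma.

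For $\ER$-hardness, Moss\'e et al.\ reduce from systems of equations $x+y=z$ and $xy=1$ over $[1/2,2]$, using independent events for products and uniform partitions for constants. The hardness of such systems \citep{AAM} rests on a doubly exponential bound for solutions of polynomial systems, followed by rescaling, shifting, and a simulation of multiplication by inversion. Our reduction uses none of these steps. Later papers extend the theory to independence statements \citep{IIMM}, summation operators \citep{ZBL,DZBL}, and constrained models \citep{BDLZ}. We know of no earlier proof of the lower bound that avoids a bounded normal form.

Several ingredients are borrowed. Shrinking the support of a measure by linear algebra is the method of \citet{FHM}, and \citet{ZTB} apply Carath\'eodory's theorem to exogenous variables. \citet{Halpern} certifies deterministic causal formulas by an order and one solution per intervention. The consistency check within our Lemma~\ref{lem:prune} corresponds to the necessity of the compatibility condition used by him and by Moss\'e et al. Retaining only the function values that a formula consults is an old device \citep{Ackermann}. Multiplication by proportions is classical geometry, and normal forms with one operation per equation are standard in work on $\ER$ \citep[e.g.,][]{Shor}. The ratios in Example~\ref{ex:odds} are those of the choice model of \citet{Luce}. Finally, \citet{Miltzow} points out that real variables can be confined to open ranges by elementary means, in contrast to closed ones. Our contribution is to put these ideas together so that the intermediate results become unnecessary.

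\subsubsection*{Overview of the paper}

We fix the languages in \S\ref{sec:lang}. In \S\ref{sec:complexity} we state the theorem formally, along with the three textbook facts we use. The proof is in \S\ref{sec:results}, and \S\ref{sec:outlook} comments on its scope.

\section{Introducing the Languages}\label{sec:lang}

The languages and models are those of \citet{MII}.

\subsection{Syntax}

Each variable $V$ in a set $\Vars$ has a finite range $\Val(V)=\{0,\dots,n_V-1\}$. For purposes of complexity, there is an unlimited supply of binary variables, and an input specifies $n_V$, in unary or binary, for the variables it mentions.

A \emph{propositional event} is a Boolean combination of atoms $V=v$. An \emph{intervention} $\alpha$ is a finite partial assignment of values to variables. We say that $\alpha$ \emph{sets} the variables in its domain. A \emph{causal event} is a Boolean combination of conditionals $[\alpha]\beta$ with $\beta$ propositional. We identify $\beta$ with $[\alpha]\beta$ for the empty $\alpha$. From events $\delta,\gamma$ we form four kinds of terms:
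\[
\begin{array}{ll@{\qquad\qquad}ll}
\mathrm{comp}: & \Pb(\delta), & \mathrm{lin}: & \text{sums of terms }\Pb(\delta),\\
\mathrm{cond}: & \Pb(\delta\mid\gamma), & \mathrm{poly}: & \text{expressions built from terms $\Pb(\delta)$ by $+$ and $\cdot$}\,.
\end{array}
\]
For each kind $*$, the language $\Lang^*_{\mathrm{causal}}$ consists of Boolean combinations of inequalities $\mathbf t\ge\mathbf t'$ between such terms. Its fragment $\Lang^*_{\mathrm{prob}}$ uses only propositional events. We use $=$, $>$, $\top$, and $\bot$ as the usual abbreviations.

\subsection{Semantics}\label{sec:semantics}

\begin{definition}
A \emph{model} (a recursive structural causal model) consists of a probability measure on the settings $\uu$ of some exogenous variables, and a function $f_V(\mathbf v,\uu)\in\Val(V)$ for each $V\in\Vars$. For some well-order $\prec$ of $\Vars$, each $f_V$ must depend on the assignment $\mathbf v$ only through the variables $W\prec V$.
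\end{definition}

Recursion along $\prec$ defines the \emph{solution} $s$ under an intervention $\alpha$ at a setting $\uu$:
\[
s(V)=\alpha(V)\ \text{ if $\alpha$ sets $V$},\qquad s(V)=f_V(s,\uu)\ \text{ otherwise}.
\]
The event $[\alpha]\beta$ holds at $\uu$ when this solution satisfies $\beta$, and connectives are classical. The term $\Pb(\delta)$ denotes the probability of the set of $\uu$ at which $\delta$ holds. These sets are required to be measurable. The term $\Pb(\delta\mid\gamma)$ denotes the usual ratio, or $1$ if $\Pb(\gamma)=0$.

In both the probabilistic and the causal family there are inclusions
\begin{equation}\label{eq:incl}
\Lang^{\mathrm{comp}}\subseteq\Lang^{\mathrm{lin}}\subseteq\Lang^{\mathrm{poly}},
\qquad
\Lang^{\mathrm{comp}}\subseteq\Lang^{\mathrm{cond}}\subseteq\Lang^{\mathrm{poly}},
\end{equation}
up to polynomial-time rewriting. For the second chain, read $\Pb(\delta)$ as $\Pb(\delta\mid\top)$, and read $\Pb(\delta\mid\gamma)\ge\Pb(\delta'\mid\gamma')$ as
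\[
\Pb(\delta\land\gamma)\cdot\Pb(\gamma')\ge\Pb(\delta'\land\gamma')\cdot\Pb(\gamma)
\ \ \land\ \ \big(\Pb(\gamma')>\Pb(\bot)\ \lor\ \Pb(\delta\land\gamma)\ge\Pb(\gamma)\big).
\]

\section{Introducing the Complexity Classes}\label{sec:complexity}

An \emph{existential sentence} has the form $\exists x_1\cdots\exists x_\ell\,\Phi$, where $\Phi$ is a Boolean combination of inequalities $r\ge s$ between terms built from the variables and $1$ by $+$, $-$, and $\cdot$. Here $0$ abbreviates $1-1$. The class $\ER$ consists of the problems that reduce to deciding such sentences over $\mathbb R$. Unless otherwise stated, reductions are deterministic, many-one, and polynomial-time. Write $\SAT^*_{\mathrm{prob}}$ and $\SAT^*_{\mathrm{causal}}$ for the problems of deciding whether a formula of the corresponding language has a model.

\begin{restated}[\citealp{MII}]\leavevmode
\begin{enumerate}
\item For $*\in\{\mathrm{comp},\mathrm{lin}\}$, both $\SAT^*_{\mathrm{prob}}$ and $\SAT^*_{\mathrm{causal}}$ are $\NP$-complete.
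\item For $*\in\{\mathrm{cond},\mathrm{poly}\}$, both $\SAT^*_{\mathrm{prob}}$ and $\SAT^*_{\mathrm{causal}}$ are $\ER$-complete.
\end{enumerate}
\end{restated}

We rely on the following facts. See \citet{Schrijver} for the first two and \citet{AB} for the third.
\begin{description}
\item[Carath\'eodory.] Every point in the convex hull of a set $S\subseteq\mathbb R^m$ is a convex combination of $m+1$ points of $S$, with repetitions allowed.
\item[Linear programming.] Whether a system of weak and strict linear inequalities with rational coefficients has a real solution is decidable in polynomial time. (To handle strictness, replace each $r>s$ by $r\ge s+\eta$ and maximize $\eta$ subject to $\eta\le1$.)
\item[Cook--Levin.] Fix an $\NP$ relation $R$. Given a string $w$ and a number $N$ in unary, one can compute in polynomial time a Boolean formula $B(x,z)$ such that, for all $x\in\{0,1\}^N$, $R(w,x)$ holds iff $\exists z\,B(x,z)$. In particular, Boolean satisfiability is $\NP$-hard.
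\end{description}

\section{The Proof}\label{sec:results}

We reduce causal reasoning to real arithmetic, then real arithmetic to conditional probability, and then read off the theorem.

\subsection{Reduction to Real Arithmetic}

\begin{proposition}[Upper Bounds]\label{prop:upper}
$\SAT^{\mathrm{lin}}_{\mathrm{causal}}\in\NP$ and $\SAT^{\mathrm{poly}}_{\mathrm{causal}}\in\ER$.
\end{proposition}

The plan is to guess the functions of a model and solve for its probabilities. Fix $\varphi\in\Lang^{\mathrm{poly}}_{\mathrm{causal}}$. Let $\Pb(\epsilon_1),\dots,\Pb(\epsilon_m)$ be its basic terms, $\Vars_\varphi$ its variables, and $\mathcal I$ its interventions, including the empty one.

\begin{definition}
A \emph{table} $T$ for $\varphi$ consists of a linear order $<$ on $\Vars_\varphi$ and, for each $V\in\Vars_\varphi$, a partial function $g_V$ into $\Val(V)$, written as a list of at most $(m+1)|\mathcal I|$ entries. The arguments of $g_V$ are a number $k\in\{0,\dots,m\}$ and an assignment to $\{W\in\Vars_\varphi:W<V\}$. We write $\mathbf v_{<V}$ for the restriction of an assignment $\mathbf v$ to that set.

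Given also a probability vector $p=(p_0,\dots,p_m)$, let $\M(T,p)$ have a single exogenous variable, equal to $k$ with probability $p_k$. Put $f_V(\mathbf v,k)=g_V(k,\mathbf v_{<V})$ when $V\in\Vars_\varphi$ and this entry is listed, and $f_V(\mathbf v,k)=0$ in all other cases.
\end{definition}

A table has size polynomial in $|\varphi|$. Moreover $\M(T,p)$ is always a model, as any well-order extending $<$ shows.

\begin{lemma}[Pruning]\label{lem:prune}
For every model $\M$, some $\M(T,p)$ gives $\epsilon_1,\dots,\epsilon_m$ the same probabilities as $\M$.
\end{lemma}

\begin{proof}
Let $a(\uu)\in\{0,1\}^m$ list the truth values of $\epsilon_1,\dots,\epsilon_m$ at $\uu$. The vector of their probabilities is the expectation of $a$, which is a convex combination of the finitely many values of $a$. By Carath\'eodory's theorem it equals $\sum_{k=0}^m p_k\,a(\uu_k)$ for some settings $\uu_0,\dots,\uu_m$ and some probability vector $p$.

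Let $s^{\alpha,k}$ be the solution of $\M$ under $\alpha$ at $\uu_k$. Order $\Vars_\varphi$ by the well-order $\prec$ of $\M$, and list the entries
\[
g_V\big(k,\,s^{\alpha,k}_{<V}\big)=s^{\alpha,k}(V)
\qquad\text{for $0\le k\le m$ and all $\alpha\in\mathcal I$ that do not set $V$.}
\]
To see that $g_V$ is a function, suppose that $\alpha,\alpha'\in\mathcal I$ do not set $V$ and that $s^{\alpha,k}(V)\ne s^{\alpha',k}(V)$. Let $W\preceq V$ be the first variable in all of $\Vars$ at which these two solutions differ. Then $f_W(\cdot,\uu_k)$ takes the same value on both, so $\alpha$ or $\alpha'$ must set $W$. Hence $W\in\Vars_\varphi$ and $W\neq V$, and the two entries have different arguments.

The solution of $\M(T,p)$ under $\alpha\in\mathcal I$ at $k$ agrees with $s^{\alpha,k}$ on $\Vars_\varphi$, by induction along the order: each variable is either set by $\alpha$ or read from the entry just listed. So the events have truth values $a(\uu_k)$ at $k$, and their probabilities are $\sum_k p_k\,a(\uu_k)$.
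\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For an $m\times(m+1)$ matrix $A$, let $\Theta(A,p)$ be the arithmetic formula obtained from $\varphi$ by replacing each $\Pb(\epsilon_j)$ with $\sum_k A_{jk}p_k$, and conjoining $\sum_kp_k=1$ and all $p_k\ge0$. For a table $T$, let $A^{(T)}_{jk}\in\{0,1\}$ be the truth value of $\epsilon_j$ at $k$ in $\M(T,p)$. This matrix does not depend on $p$, and it is computed from $T$ in polynomial time by looking up values in order. Now $\Theta(A^{(T)},p)$ says exactly that $p$ is a probability vector and $\M(T,p)$ satisfies $\varphi$. By Lemma~\ref{lem:prune},
\begin{equation}\label{eq:key}
\varphi\text{ is satisfiable}\quad\Longleftrightarrow\quad
\Theta(A^{(T)},p)\text{ holds for some table $T$ and some }p\in\mathbb R^{m+1}.
\end{equation}

If $\varphi$ is linear, guess $T$, and guess truth values for the inequalities of $\Theta(A^{(T)},p)$ that make this formula true. Whether some $p$ realizes these truth values is a linear programming problem. This gives membership in $\NP$.

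In general, ``$A=A^{(T)}$ for some table $T$ for $\varphi$'' is an $\NP$ relation between $\varphi$ and $A$. Cook--Levin expresses it as $\exists z\,B(A,z)$. Treat each Boolean variable $b$ as a real variable, writing $b=1$ for it in $B$ and conjoining $b=0\lor b=1$. The right side of \eqref{eq:key} then becomes the existential sentence $\exists A\,\exists z\,\exists p\,\big(B(A,z)\land\Theta(A,p)\big)$, which is computable from $\varphi$ in polynomial time.
\end{proof}

\subsection{Reduction from Real Arithmetic}

\begin{proposition}[Lower Bound]\label{prop:lower}
$\SAT^{\mathrm{cond}}_{\mathrm{prob}}$ is $\ER$-hard.
\end{proposition}

Example~\ref{ex:odds} handles positive numbers, one operation at a time. We reach that form by writing each real number as a difference of two positive ones.

\begin{lemma}[Positive Form]\label{lem:positive}
From an existential sentence one can compute in polynomial time a Boolean combination $\Psi(y_0,\dots,y_n)$ of atoms
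\[
y_i\ge y_j,\qquad y_i+y_j=y_k,\qquad y_i\,y_j=y_k,
\]
such that the sentence is true iff $\Psi$ has a solution in positive reals with $y_0=1$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the quantifier-free part of the sentence. For each distinct subterm $t$ of $\Phi$ take two variables $t^+,t^-$. Unless $t$ is a variable, impose the following equations:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
t=1: & t^+=t^-+y_0; & \\
t=r+s: & t^+=r^++s^+, & t^-=r^-+s^-;\\
t=r-s: & t^+=r^++s^-, & t^-=r^-+s^+;\\
t=r\cdot s: & t^+=r^+s^++r^-s^-, & t^-=r^+s^-+r^-s^+.
\end{array}
\]
Conjoin these with the result of replacing each atom $r\ge s$ of $\Phi$ by $r^++s^-\ge r^-+s^+$.

Suppose the equations hold and $y_0=1$. By induction, $t^+-t^-$ is the value of $t$ at the point $x$ with coordinates $x_i^+-x_i^-$, so the rewritten $\Phi$ holds iff $\Phi(x)$ does. Every real point $x$ arises from a positive solution of the equations. Indeed, choose positive $x_i^\pm$ with difference $x_i$, take $1^+=2$ and $1^-=1$, and compute the remaining values, which are sums and products of positive numbers.

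Finally, name each product in the last row, and each side of each inequality, by a fresh variable, and conjoin its defining equation. These values are again positive, and all atoms now have the required form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $\Psi$ from Lemma~\ref{lem:positive}. Using binary variables $X_1,\dots,X_{2n+2}$, form the pairwise exclusive events $X_r=1\land\bigwedge_{q<r}X_q=0$, and name them $\delta_0,\delta_0',\dots,\delta_n,\delta_n'$. Any distribution on these events is realized by a model: let an exogenous $U$ choose the index $r$, and let $X_q$ be $1$ exactly when $U=q$. Put
\[
\Gamma\ :=\ \bigwedge_{i=0}^n\big(\Pb(\delta_i)=\Pb(\delta_i')\ \land\ \Pb(\delta_i)>\Pb(\bot)\big),
\]
and obtain $\Psi^*$ from $\Psi$ by translating its atoms:
\[
\begin{array}{l@{\qquad\longmapsto\qquad}l}
y_i\ge y_j & \Pb(\delta_i)\ge\Pb(\delta_j),\\[2pt]
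y_i+y_j=y_k & \Pb(\delta_i\lor\delta_j')=\Pb(\delta_k),\\[2pt]
y_i\,y_j=y_k & \Pb(\delta_i\mid\delta_i\lor\delta_0')=\Pb(\delta_k\mid\delta_k\lor\delta_j').
\end{array}
\]
The primed copies keep each disjunction exclusive even when indices coincide. The formula $\Gamma\land\Psi^*$ belongs to $\Lang^{\mathrm{cond}}_{\mathrm{prob}}$ and is computable in polynomial time.

In any model of $\Gamma$, the odds $y_i:=\Pb(\delta_i)/\Pb(\delta_0)$ are positive and $y_0=1$. Each atom holds of these odds iff its translation holds in the model. For the first two forms, divide by $\Pb(\delta_0)$. For the third, the translation says $y_i/(y_i+1)=y_k/(y_k+y_j)$, which is equivalent to $y_iy_j=y_k$. Thus a model of $\Gamma$ satisfies $\Psi^*$ iff its odds satisfy $\Psi$.

Conversely, every positive vector $y$ with $y_0=1$ is the vector of odds in some model of $\Gamma$: give each of $\delta_i$ and $\delta_i'$ probability $y_i/(2\sum_jy_j)$. So $\Gamma\land\Psi^*$ is satisfiable iff the original sentence is true.
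\end{proof}

\subsection{Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard a Boolean formula $\beta$ as an event over binary variables. If $\beta$ has a satisfying assignment, the model with those constant values satisfies $\Pb(\beta)>\Pb(\bot)$. Otherwise no model does. Hence $\SAT^{\mathrm{comp}}_{\mathrm{prob}}$ is $\NP$-hard.

By \eqref{eq:incl} and $\Lang^*_{\mathrm{prob}}\subseteq\Lang^*_{\mathrm{causal}}$, the four languages of part~1 lie between $\Lang^{\mathrm{comp}}_{\mathrm{prob}}$ and $\Lang^{\mathrm{lin}}_{\mathrm{causal}}$, so part~1 follows from Proposition~\ref{prop:upper}. The four languages of part~2 lie between $\Lang^{\mathrm{cond}}_{\mathrm{prob}}$ and $\Lang^{\mathrm{poly}}_{\mathrm{causal}}$, so part~2 follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

The equivalence \eqref{eq:key} answers the question in our title. Causal structure determines only which matrices of truth values are available, and a short table certifies that a matrix is available. Everything else is arithmetic on $m+1$ weights.

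Since Lemma~\ref{lem:prune} never looks at that arithmetic, it also recovers the nondeterministic reduction of \citet{MII} from causal to probabilistic satisfiability for arbitrary operations on terms. Fix satisfiable propositional events $e_0,\dots,e_m$ that are exclusive and exhaustive. Then guess $T$, and replace each $\epsilon_j$ by the disjunction of those $e_k$ with $A^{(T)}_{jk}=1$.

The lower bound conditions only on events of positive probability, so it holds under any convention for conditioning on null events. It does use the strict inequalities that the languages provide, whereas the hard instances of Moss\'e et al.\ are conjunctions of weak inequalities. Strictness is what lets a model choose its own unit $\Pb(\delta_0)$, as small as the solution requires. It would be interesting to know whether hardness for that smaller fragment has an equally elementary proof.

\end{document}
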